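# One bit of memory suffices: a short proof of the existence of acceptable strategy profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solan proved that every finite stochastic game, with state set $S$ and player set $I$, has a min-max $\varepsilon$-acceptable strategy profile implemented by automata with $|S|\times|I|$ states. We give a short proof that starts from an ordinary discounted equilibrium and needs only $2|S|$ states, whatever the number of players. A separate short argument gives Solan's second main result, on stationary correlated strategies.

## 1. Definitions and results

A stochastic game has finite sets of players $I$, states $S$ and action profiles $A=\prod_i A_i$, payoffs $u:S\times A\to[-1,1]^I$, and transitions $q:S\times A\to\Delta(S)$. States and actions are observed. The discounted payoff and the min-max values are

$$\gamma^\lambda(s,\sigma)=\mathbf E_{s,\sigma}\sum_{t\ge1}(1-\lambda)\lambda^{t-1}u(s_t,a_t),\qquad v_i^\lambda(s)=\min_{\sigma_{-i}}\max_{\sigma_i}\gamma_i^\lambda(s,\sigma),\qquad v=\lim_{\lambda\to1}v^\lambda .$$

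The limit exists by Neyman [5]. A profile $\sigma$ is *min-max $\varepsilon$-acceptable* if $\gamma_i^\lambda(s,\sigma)\ge v_i(s)-\varepsilon$ for all $i$, all $s$, and all $\lambda$ sufficiently close to 1. The same definition applies to correlated strategies, which choose an element of $\Delta(A)$ after each history.

As in [8], an *automaton* for player $i$ has finitely many states, each labelled by a mixed action. After each stage it moves, possibly at random, according to its own state, the action profile and the new state of the game. Our automata randomize independently of one another. The initial state of the game determines only the state in which they start.

Finite automata generate a finite Markov chain. Hence the *long-run payoff* $\gamma(s,\sigma)=\lim_{\lambda\to1}\gamma^\lambda(s,\sigma)$ exists, and equals the expectation of the almost sure limit of the average payoffs.

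### Previous results

Solan and Vieille [9] constructed history-dependent acceptable profiles by the method of Mertens and Neyman [4]. Solan [8, Theorems 2.3 and 2.4] proved that automata with $|S|\times|I|$ states suffice, and that a stationary correlated strategy suffices.

His proof starts from the Solan–Vieille profile and uses it to classify communicating sets into two types. It treats one type through the theory of state-action frequencies and the other through exit distributions, and then joins the pieces. Later work of Flesch and Solan [3] and Neyman [6] uses history-dependent profiles. I know of no other proof of the automaton bound, and of no better bound.

### What is new

**Theorem 1.** *For every stochastic game and every $\varepsilon>0$ there is a min-max $\varepsilon$-acceptable profile in which each strategy is implemented by an automaton with $|S|\cdot\min\{2,|I|\}$ states.*

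This contains Solan's main theorem, and improves it when $|I|\ge3$. The proof, in Section 2, uses neither the Solan–Vieille profile nor the Mertens–Neyman construction. It needs no classification of communicating sets and no theorem on state-action frequencies. Its inputs are Brouwer's theorem, the existence of stationary discounted equilibria and, for a single player, Blackwell's theorem.

**Theorem 2** (Solan). *For every $\varepsilon>0$ there is a stationary correlated strategy $\tau:S\to\Delta(A)$ that is min-max $\varepsilon$-acceptable and also $\varepsilon$-individually rational:*

$$\sum_{s'}q(s'\mid s,a_i,\tau_{-i}(s))\,v_i(s')\le\gamma_i(s,\tau)+\varepsilon\qquad\text{for all }s,i,a_i .$$

Here $\tau_{-i}(s)$ is the marginal on the other players' actions. Section 3 gives a new proof, in which a separation argument replaces the Mertens–Neyman construction.

Solan also states individually rational refinements of his two main results [8, Theorems 2.8 and 2.9]. Theorem 2 includes the second refinement. I do not claim the first: the profile of Theorem 1 is acceptable from every initial state, but need not be so after every history.

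## 2. Proof of Theorem 1

We show that one bit of memory turns discounted payoffs into long-run payoffs.

**Proposition.** *Let $\lambda_n\to1$ and let $x^n$ be any stationary profiles. Along a subsequence there are profiles $\sigma^n$, implemented by automata with $2|S|$ states, such that*

$$\gamma(s,\sigma^n)-\gamma^{\lambda_n}(s,x^n)\to0\qquad\text{for every }s\in S.$$

**The Proposition implies Theorem 1.** For each discount factor there is a stationary profile that is an equilibrium from every initial state (Fink [2]). Let $x^n$ be such a profile for $\lambda_n$. Each player best-responds, so $\gamma^{\lambda_n}(s,x^n)\ge v^{\lambda_n}(s)\to v(s)$. Thus, for a suitable fixed $n$, we have $\gamma_i(s,\sigma^n)>v_i(s)-\varepsilon$ for all $i$ and $s$, and $\sigma^n$ is acceptable.

If $|I|=1$, a single stationary strategy is optimal for all $\lambda$ near 1 (Blackwell [1]). It needs only $|S|$ states. ∎

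**The idea.** Discounting amounts to stopping at a geometric time. With a common clock, the players could follow $x^n$ until it rings and then abandon their low-probability actions. This would trap the play in the recurrent class where it happens to be. We show that private coins can replace the clock.

Studying the limit of discounted equilibria is classical; see Vrieze and Thuijsman [12]. Replacing dependent risks by independent ones recalls Tsiatis [11].

### 2.1 The strategies

Pass to a subsequence along which $x^n\to x^*$ and the supports of $x^n$ are constant. We drop the index $n$. All asymptotic notation refers to $n\to\infty$, and $a\sim b$ means $a=(1+o(1))b$. Put $\delta=1-\lambda$.

Call an action $a_i$ *rare* at $s$ if $x_i^*(s)[a_i]=0$. Let $\xi_i(s)\to0$ be the probability of a rare action under $x_i(s)$. Let $y_i(s)$ be $x_i(s)$ conditioned on the action not being rare. Then $y$ has the same supports as $x^*$, and $y\to x^*$.

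The words *recurrent* and *transient* refer to the Markov chain of $x^*$. The play cannot leave a recurrent class unless someone plays a rare action.

Given coin biases $p_i(R)$, to be chosen in §2.3, the profile $\sigma$ is as follows.

> In transient states, play $x$. On reaching a recurrent class $R$, start a *round*. Each player $i$ privately tosses a coin that shows heads with probability $p_i(R)$. Throughout the round he plays $x_i$ on heads and $y_i$ on tails. The round ends with the first stage in which someone plays a rare action. The procedure then restarts from the next state.

**This needs only $2|S|$ automaton states.** A player can postpone his toss. While *undecided*, he draws an action from $x_i(s)$ and plays it if it is not rare. At his first rare draw he tosses the coin. On heads he plays the rare action, which ends the round. On tails he plays a draw from $y_i(s)$ instead and becomes *passive*, playing $y_i$ for the rest of the round. This is the same strategy: given heads he follows $x_i$, and given tails he follows $y_i$.

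So take the state set $S\times\{\text{undecided},\text{passive}\}$, starting at $(s_1,\text{undecided})$. The first coordinate records the state of the game. Write $p=p_i(R)$ if $s\in R$, and $p=1$ if $s$ is transient.

- The output is $p\,x_i(s)+(1-p)y_i(s)$ when undecided, and $y_i(s)$ when passive.
- After a rare action by anyone, the automaton becomes undecided.
- Otherwise a passive automaton stays passive. An undecided one stays undecided with probability $(1-\xi_i(s))/(1-p\,\xi_i(s))$. This is the conditional probability, given the action played, that the draw was not rare.

It remains to compare $w(s)=\gamma^\lambda(s,x)$ with $\hat w(s)=\gamma(s,\sigma)$.

### 2.2 One round

Fix a recurrent class $R$, with invariant distribution $\pi$ under $x^*$, and a starting state $r\in R$. For $i\in I$ and $J\subseteq I$ put

$$g_R=\sum_{s\in R}\pi(s)u(s,x^*(s)),\qquad \rho_i=\sum_{s\in R}\pi(s)\xi_i(s),\qquad \rho_J=\sum_{i\in J}\rho_i,\qquad L=\frac1{\delta+\rho_I}.$$

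Note that $L\to\infty$. Let $T$ be the first stage in which a rare action is played.

**Lemma 1.** *Suppose the players in $J$ follow $x$ and the others follow $y$. Let $d\in\{0,\delta\}$ satisfy $d+\rho_J>0$. Then for $s\in R$,*

$$N(s):=\mathbf E_r\sum_{t\le T}(1-d)^{t-1}\mathbf 1\{s_t=s\}\ \sim\ \frac{\pi(s)}{d+\rho_J}.$$

*Proof.* Let $Q(s,s')$ be the probability of playing no rare action at $s$ and moving to $s'$. The matrix $Q$ is irreducible on $R$ and converges to the transition matrix of $x^*$. Some row of $(1-d)Q$ has sum less than 1, so $N$ is finite, and

$$N=\mathbf 1_r+(1-d)NQ.$$

Summing the coordinates gives

$$1=\sum_sN(s)\Big[1-(1-d)\prod_{i\in J}(1-\xi_i(s))\Big]\sim\sum_sN(s)\Big[d+\sum_{i\in J}\xi_i(s)\Big].$$

Hence $|N|:=\sum_sN(s)\to\infty$. By the first equation, every limit point of $N/|N|$ is invariant under $x^*$, so $N/|N|\to\pi$. Since $\pi>0$, the second now reads $1\sim|N|(d+\rho_J)$. ∎

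An *ending* is a pair $e=(s,a)$ with $s\in R$ and $x(s)[a]>0$, such that the set $K(e)$ of players whose action is rare is nonempty. Put $m(e)=\pi(s)\,x(s)[a]$.

Let $H(e,r')$ be the probability under $x$ that $r'$ is the first recurrent state visited after $e$. Since $x\to x^*$, the expected time to reach a recurrent state is $O(1)$.

**The discounted payoff.** Take $J=I$ and $d=\delta$ in Lemma 1, and set

$$\theta=\delta|N|\sim\delta L,\qquad P(e)=\lambda N(s)\,x(s)[a]\sim L\,m(e).$$

The summed identity in that proof says that $\theta+\sum_eP(e)=1$.

The stages up to $T$ contribute $\delta\sum_sN(s)u(s,x(s))=\theta(g_R+o(1))$ to $w(r)$. Skipping the transient stages that immediately follow $T$ causes an error $O(\delta)$, which is $o(\theta)$. Therefore

$$w(r)=\theta\,(g_R+o(1))+\sum_{e,r'}P(e)H(e,r')\,w(r').\tag{1}$$

**The long-run payoff.** Let $I_R=\{i:\rho_i>0\}$, a set independent of $n$. The other players have $x_i=y_i$ on $R$, so we ignore their coins. From now on $J\subseteq I_R$ is the random set of players who toss heads.

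If $J=\emptyset$, the players follow $y$ forever, and the long-run payoff is $g_R+o(1)$. Otherwise the round ends almost surely. Given $J$, the action profile of an ending $e=(s,a)$ is played at $s$ with probability $\sim x(s)[a]$ if $K(e)\subseteq J$, and with probability 0 otherwise.

Let $\hat P(e)$ be the probability that the round ends with $e$. Lemma 1 with $d=0$ gives

$$\hat P(e)\sim m(e)\,\mathbf E\big[1/\rho_J\,;\,K(e)\subseteq J\big],$$

where $\mathbf E[X;B]$ denotes the integral of $X$ over the event $B$. With $\hat\theta=\Pr(J=\emptyset)$ we obtain

$$\hat w(r)=\hat\theta\,(g_R+o(1))+\sum_{e,r'}\hat P(e)H(e,r')\,\hat w(r').\tag{2}$$

### 2.3 Choosing the coins

**Lemma 2.** *The biases $p_i=p_i(R)$ can be chosen so that, along a subsequence, for every $r\in R$ and every ending $e$,*

$$\hat\theta\sim\theta\qquad\text{and}\qquad\hat P(e)-P(e)=o(P(e)+\theta).$$

*Proof.* Consider the continuous map

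$$p\mapsto\Big(L\big/\mathbf E_p[1/\rho_{J\cup\{i\}}]\Big)_{i\in I_R}.$$

It sends $[0,1]^{I_R}$ into itself, because each coordinate is at most $L\rho_I<1$. Let $p$ be a fixed point. By independence of the coins,

$$\mathbf E[1/\rho_J\,;\,i\in J]=L\qquad(i\in I_R).\tag{3}$$

Multiplying by $\rho_i$ and summing gives $\Pr(J\ne\emptyset)=L\rho_I$. Thus $\hat\theta=\delta L\sim\theta$.

Pass to a subsequence along which $p$ converges, and let $V=\{i\in I_R:p_i\to1\}$. We claim that

$$\rho_k=O(\delta)\qquad\text{for }k\in I_R\setminus V.\tag{4}$$

On $\{J\neq\emptyset\}$ put $Z=1/(L\rho_J)-1\ge0$. By (3), $\mathbf E[Z;i\in J]=1-p_i$. Split the event $\{k\in J\}$ according to whether $J$ meets $V$. This gives

$$1-p_k\le\sum_{i\in V}(1-p_i)+\frac{\Pr(J\cap V=\emptyset)}{L\rho_k}.$$

The left side is bounded away from 0, and the sum tends to 0. Moreover,

$$\Pr(J\cap V=\emptyset)=\hat\theta\Big/\prod_{i\in I_R\setminus V}(1-p_i)=O(\delta L).$$

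This proves (4).

Now fix an ending $e=(s,a)$ and write $K=K(e)$. From $1/\rho_J\ge L$ and (3),

$$L\prod_{i\in K}p_i\ \le\ \mathbf E[1/\rho_J\,;\,K\subseteq J]\ \le\ L,$$

with equality on the right if $|K|=1$. So $\hat P(e)\sim P(e)$ if $|K|=1$ or $K\subseteq V$.

In the remaining case, $K$ contains a player $k\notin V$ and another player $j$. Then $m(e)\le\rho_k\,\xi_j(s)=o(\delta)$ by (4). Both $P(e)$ and $\hat P(e)$ are therefore $o(\delta L)=o(\theta)$. ∎

### 2.4 The errors do not accumulate

The next lemma is a variant of the known stability of Markov chains under small relative perturbations [7, 10].

**Lemma 3.** *On a fixed finite set, suppose that*

$$h(r)=\theta(r)f(r)+\sum_{r'}M(r,r')h(r'),$$

*where $\theta>0$, $M\ge0$ and $\theta(r)+\sum_{r'}M(r,r')=1$. Suppose the same holds for $\hat h,\hat\theta,\hat f,\hat M$. If*

$$f=O(1),\qquad\hat f-f\to0,\qquad\hat\theta\sim\theta,\qquad\hat M(r,r')-M(r,r')=o\big(M(r,r')+\theta(r)\big),$$

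*then $\hat h-h\to0$.*

*Proof.* The function $h$ is the expected payoff of a chain that, at $r$, stops and pays $f(r)$ with probability $\theta(r)$, and moves to $r'$ with probability $M(r,r')$. By changing the data one state at a time, we may assume that the two chains differ only at one state $r$.

Starting from $r'$, let $\phi(r')$ be the probability of stopping without ever visiting $r$. Let $\psi(r')$ be the integral of the payoff over that event. In particular $\phi(r)=\psi(r)=0$. These quantities are the same for both chains, and $\psi=O(\phi)$.

We have $h(r')=\psi(r')+(1-\phi(r'))h(r)$, and hence

$$h(r)=\frac{\theta(r)f(r)+\sum_{r'}M(r,r')\psi(r')}{\theta(r)+\sum_{r'}M(r,r')\phi(r')}.$$

Let $\Delta$ denote the denominator. Passing to the second chain changes both numerator and denominator by $o(\Delta)$. Since $h(r)=O(1)$, we get $\hat h(r)-h(r)\to0$. The same then holds at every $r'$. ∎

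**Proof of the Proposition.** Choose the coins in each recurrent class by Lemma 2. Apply Lemma 3 to each coordinate of (1) and (2), on the set of all recurrent states, with

$$M(r,r')=\sum_eP(e)H(e,r'),\qquad\hat M(r,r')=\sum_e\hat P(e)H(e,r'),$$

where $P$ and $\hat P$ are computed from the starting state $r$. Lemma 2 supplies the hypotheses, so $\hat w-w\to0$ at recurrent states.

From a transient state, both profiles follow $x$ until a recurrent state is reached, which takes expected time $O(1)$. So $\hat w-w\to0$ there too. ∎

This completes the proof of Theorem 1.

## 3. Proof of Theorem 2

This section is independent of Section 2. The alternative "stay or exit" comes from Solan [8]. The one-shot games with a separate discount factor for each player come from Solan and Vieille [9]. The new step is the proof of Lemma 4.

For a function $f$ on $S$ and $b\in\Delta(A)$, write

$$Df(s,b)=\sum_{s'}q(s'\mid s,b)f(s')-f(s).$$

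With $\lambda=t/(1+t)$, the dynamic programming equation for the discounted min-max value [5] reads

$$v_i^\lambda(s)=\min_{b_{-i}}\max_{a_i}\big[u_i(s,a_i,b_{-i})+t\,Dv_i^\lambda(s,a_i,b_{-i})\big].\tag{5}$$

The minimum is over independent mixed actions of the other players.

**Moves.** Let $B(s)$ be the polytope of all $b\in\Delta(A)$ such that

$$Dv_i(s,a_i,b_{-i})\le Dv_i(s,b)+\varepsilon/2\qquad\text{for all }i,a_i.$$

It is nonempty by Nash's theorem. A *move* is a pair $(s,b)$ with $b$ a vertex of $B(s)$.

It suffices to find a lottery over the moves at each state such that the resulting $\tau$ satisfies $\gamma_i(s,\tau)\ge v_i(s)-\varepsilon/2$ for all $i$ and $s$. Acceptability is then immediate. Individual rationality follows from $\tau(s)\in B(s)$ and the identity $\gamma(s,\tau)=\sum_{s'}q(s'\mid s,\tau(s))\gamma(s',\tau)$.

**Blocks.** Given $C\subseteq S$, call a move $(s,b)$ with $s\in C$ *inner* if $q(C\mid s,b)=1$, and an *exit* otherwise. Call $C$ *connected* if $v$ has a constant value $v(C)$ on it, and inner moves lead from each of its states to each other one with positive probability.

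Singletons are connected, and so is the union of two intersecting connected sets. Thus the maximal connected sets, called *blocks*, partition $S$.

For a measure $\mu$ on moves, write $\mu(F)=\sum_e\mu(e)F(e)$. A measure on inner moves is *balanced* if $\mu(Df)=0$ for every $f$, that is, if inflow equals outflow at each state.

**Lemma 4.** *Every block $C$ has at least one of the following:*

*(a) a balanced probability $\mu$ on its inner moves with $\mu(u)\ge v(C)$;*

*(b) a probability $\nu$ on its exits with $\nu(Dv)\ge0$.*

*Proof.* Suppose it has neither. The sets of all vectors $\mu(u)-v(C)$ and of all vectors $\nu(Dv)$ are compact, convex, possibly empty, and disjoint from $\mathbb R_+^I$. By strict separation and a small perturbation, there are strictly positive $\alpha,\beta\in\mathbb R^I$ such that

$$\beta\cdot(\mu(u)-v(C))<0\ \text{ for every balanced probability }\mu,\qquad\alpha\cdot Dv(e)\le-2\ \text{ for every exit }e.$$

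Let $t\to\infty$, and put $t_i=t\alpha_i/\beta_i$ and $\lambda_i=t_i/(1+t_i)$. At each $s\in C$, choose a Nash equilibrium $b(s)$ of the one-shot game with payoffs $u_i(s,\cdot)+t_iDv_i^{\lambda_i}(s,\cdot)$. After division by $t_i$, these payoffs converge to $Dv_i(s,\cdot)$. So $b(s)\in B(s)$ for large $t$, and we can write $b(s)$ as a lottery over moves.

Put $z=\sum_i\alpha_iv_i^{\lambda_i}$, which converges to $\alpha\cdot v$. By (5), player $i$'s equilibrium payoff is at least $v_i^{\lambda_i}(s)$. Summing with weights $\beta_i$ gives

$$\beta\cdot u(s,b(s))+t\,Dz(s,b(s))\ge\beta\cdot v(C)-o(1).\tag{6}$$

Consider the chain on $C$ that draws a move from these lotteries, performs it if it is inner, and stays put if it is an exit. Let $\mu_t$ be the law of the drawn move under an invariant distribution of this chain. Its restriction to inner moves is balanced. Also $Dz\le-1$ on exits for large $t$. Averaging (6) therefore gives

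$$\beta\cdot(\mu_t(u)-v(C))\ge t\,\mu_t(\text{exits})-o(1).$$

The left side is bounded, so $\mu_t(\text{exits})\to0$. Any limit point $\mu$ of $\mu_t$ is then a balanced probability with $\beta\cdot(\mu(u)-v(C))\ge0$. This is a contradiction. ∎

**The strategy.** Give each block one type, (a) or (b), together with its measure $\mu$ or $\nu$. Let $\mu_0$ be the invariant law of the move when inner moves are chosen uniformly at each state of the block. It is balanced and positive on every inner move. If there is no inner move, the block is a singleton of type (b), and we put $\mu_0=0$.

For $\eta>0$, let $\tau_\eta$ choose among the moves at the current state with probabilities proportional to

$$\mu+\eta\mu_0\ \text{ in type (a)},\qquad\mu_0+\eta\nu\ \text{ in type (b)}.$$

A block of type (a) is closed and irreducible under $\tau_\eta$, with move frequencies proportional to $\mu+\eta\mu_0$. As $\eta\to0$, its long-run payoff tends to $\mu(u)\ge v(C)$.

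In a block of type (b), an exit is played almost surely, and the law of the first exit tends to $\nu$ from every starting state. This is clear if $\mu_0=0$. Otherwise, as in the proof of Lemma 1, the normalized expected numbers of visits up to the first exit converge to the state marginal $\mu_0(s)$. An exit $e$ at $s$ is chosen with probability $\sim\eta\nu(e)/\mu_0(s)$, which gives the claim.

Observe the state at the start and after each exit, and stop on reaching a block of type (a). As $\eta\to0$, the transition matrix of this chain converges to that of the chain $W$ which, in each block of type (b), plays an exit drawn from its $\nu$. Under $W$, every $v_i$ is a submartingale.

Suppose $W$ had a recurrent class among the states of type (b). By the maximum principle, $v$ would be constant on that class. The union of the blocks meeting it would be connected, and hence a single block. The exits in the support of its $\nu$ would never leave it, which is absurd.

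So $W$ stops almost surely, and the expected value of $v$ on stopping is at least its initial value. Absorption probabilities are continuous at a chain that is absorbed almost surely from every state. Therefore

$$\liminf_{\eta\to0}\gamma_i(s,\tau_\eta)\ge v_i(s)\qquad\text{for all }i,s.$$

Taking $\eta$ small proves Theorem 2. ∎

## References

1. D. Blackwell, Discrete dynamic programming, *Ann. Math. Statist.* 33 (1962), 719–726.
2. A. M. Fink, Equilibrium in a stochastic $n$-person game, *J. Sci. Hiroshima Univ. Ser. A-I* 28 (1964), 89–93.
3. J. Flesch and E. Solan, Stochastic games with general payoff functions, *Math. Oper. Res.*, doi:10.1287/moor.2023.1385; arXiv:2208.12096.
4. J.-F. Mertens and A. Neyman, Stochastic games, *Int. J. Game Theory* 10 (1981), 53–66.
5. A. Neyman, Stochastic games: existence of the minmax, in A. Neyman and S. Sorin (eds.), *Stochastic Games and Applications*, Kluwer, 2003.
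6. A. Neyman, Lim-average equilibrium in stochastic games, arXiv:2612.15000 (2026).
7. C. A. O'Cinneide, Entrywise perturbation theory and error analysis for Markov chains, *Numer. Math.* 65 (1993), 109–120.
8. E. Solan, Acceptable strategy profiles in stochastic games, *Games Econ. Behav.* 108 (2018), 523–540. Theorem numbers and the description of the proof refer to arXiv:1608.05272.
9. E. Solan and N. Vieille, Correlated equilibrium in stochastic games, *Games Econ. Behav.* 38 (2002), 362–399.
10. E. Solan and N. Vieille, Perturbed Markov chains, *J. Appl. Probab.* 40 (2003), 107–122.
11. A. Tsiatis, A nonidentifiability aspect of the problem of competing risks, *Proc. Natl. Acad. Sci. USA* 72 (1975), 20–22.
12. O. J. Vrieze and F. Thuijsman, On equilibria in repeated games with absorbing states, *Int. J. Game Theory* 18 (1989), 293–310.
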